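# Khintchine and Jarník laws for cusp excursions of unipotent flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the logarithm law of Athreya and Margulis in two ways. For every unipotent flow on every irreducible non-compact finite-volume quotient of a semisimple group, we prove the exact integral test for cusp excursions, and we show that the deepest excursion up to time $T$ has tight fluctuations. No hypothesis on the rate of mixing is needed. On the space of lattices in $\mathbb R^n$, $n\ge3$, we also prove a zero–infinity law for Hausdorff measures. It gives, for every Jordan type, the dimension of the set of lattices with any prescribed excursion exponent above the typical one.

## 1. Introduction

Let $X_n=SL_n(\mathbb R)/SL_n(\mathbb Z)$ and $\alpha_1(\Lambda)=\max_{0\ne v\in\Lambda}|v|^{-1}$. Athreya and Margulis [AM] proved that, for every nontrivial unipotent one-parameter group $u_t$, the exponent
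$$\omega(\Lambda)=\limsup_{t\to\infty}\frac{\log\alpha_1(u_t\Lambda)}{\log t}$$
equals $1/n$ for almost every $\Lambda$.

More generally, let $G$ be a connected semisimple Lie group with finite centre and no compact factors. Let $\Gamma$ be an irreducible non-uniform lattice, and let $\mu$ be the invariant probability measure on $X=\Gamma\backslash G$. Let $u_t=\exp(tU)$, where $U\neq0$ and $\operatorname{ad}U$ is nilpotent. Give the symmetric space $G/K$ the Killing metric and base point $o$, and put
$$\Delta(\Gamma g)=\min_{\gamma\in\Gamma}\operatorname{dist}(\gamma go,o),\qquad \Delta_T(x)=\max_{0\le t\le T}\Delta(xu_t).$$
By [KM, §5] there is $k>0$ such that
$$\mu\{\Delta\ge r\}\asymp e^{-kr}\qquad(r\ge0).\tag{1}$$

### Previous results

* Kleinbock and Margulis [KM], extending work of Sullivan, proved the exact integral test for *diagonalizable* flows.
* After [AM2, KeM, Y], Kelmer and Yu [KY] proved the logarithm law $\limsup\Delta(xu_t)/\log t=1/k$ for all unipotent flows.
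* The exact test for unipotent flows is proved in [KY], for general spherical targets, in two cases. Either $G$ has rank one and is not locally $SL_2(\mathbb R)$, or the flow has *summable decay* of matrix coefficients. For simple groups of higher rank, they verify summable decay for certain root systems and whenever $(\operatorname{ad}U)^3\ne0$. It fails, for example, for a root subgroup of $SL_3(\mathbb R)$. Kelmer and Mohammadi [KeM] obtain the test for arithmetic lattices in products of $SL_2(\mathbb R)$ and $SL_2(\mathbb C)$.
* The hitting-time theorem of [KY] gives $\Delta_T\sim k^{-1}\log T$ almost everywhere. It is conditional when the flow lies in a rank-one factor, without property (T), of a higher-rank product.
* Limit distributions for the deepest excursion are known for horocycle flows [KiM, MP], and on $X_n$ for flows of Jordan type $(2,1,\dots,1)$ [MSY].

### New results

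**Theorem A.** *For all $G,\Gamma,u_t$ as above, the following hold.*

*(a) Let $r:[1,\infty)\to[0,\infty)$ be non-decreasing. The set of $x$ with $\Delta(xu_t)\ge r(t)$ for arbitrarily large $t$ is null if $\int_1^\infty e^{-kr(t)}dt<\infty$, and conull otherwise.*

*(b) There is $\delta>0$ such that, uniformly for $T\ge1$ and $r,y\ge0$,*
$$\mu\{\Delta_T\ge r\}\asymp\min(1,Te^{-kr}),\qquad \mu\{\Delta_T<k^{-1}\log T-y\}\ll e^{-\delta y}.$$

*(c) Almost everywhere, $\Delta_T=k^{-1}\log T+O(\log\log T)$ as $T\to\infty$.*

*The same statements hold on $X_n$ with $\Delta=\log\alpha_1$ and $k=n$.*

Under summable decay, Theorem A is contained in or follows easily from [KY]. For $\alpha_1$, part (a) can also be derived from Schmidt's theorem [S]. What is new is that the theorem holds unconditionally for every group, lattice and unipotent flow.

Now let $u_t$ be a nontrivial unipotent one-parameter subgroup of $SL_n(\mathbb R)$. Suppose its largest Jordan blocks have size $d+1$, and that there are $m$ of them. Attach to each block of size $q$ the weights $q-1,q-3,\dots,1-q$, and list all the weights as $\ell_1,\dots,\ell_n$. For real $j\ge0$ and $c\ge 0$ put
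$$b(j)=\sum_{i=1}^n\max(\ell_i,d-j)+\min\bigl(1,\max(j-1,0)\bigr),\qquad \Phi(c)=\min_{j\in\{1,\dots,2d\}}\bigl(b(j)+jc\bigr).$$
Write $D=n^2-1$. For a non-increasing $\psi:[1,\infty)\to(0,\infty)$, let
$$\mathcal W(\psi)=\{\Lambda\in X_n:\ \alpha_1(u_t\Lambda)>1/\psi(t)\text{ for arbitrarily large }t\}.$$

**Theorem B.** *Let $n\ge3$ and $0<c<n-m$. Then*
$$\mathcal H^{D-c}(\mathcal W(\psi))=\begin{cases}0&\text{if }\int_1^\infty\psi(t)^n\,t^{\Phi(c)-1}\,dt<\infty,\\ \infty&\text{otherwise.}\end{cases}$$
*Moreover $\omega\le d$ everywhere, and for $1/n\le\beta\le d$,*
$$\dim_H\{\omega=\beta\}=\dim_H\{\omega\ge\beta\}=n^2-1-\max_{j\in\{1,\dots,2d\}}\frac{n\beta-b(j)}{j}.$$

For Jordan type $(2,1,\dots,1)$ the dimension is $n^2-n\beta$, which corresponds to Jarník's theorem on simultaneous approximation. I know of no earlier result for other Jordan types. For the regular unipotent flow on $X_3$ the dimension is $8-\max\{(3\beta-1)/4,\ 3\beta-4\}$, with a phase transition at $\beta=5/3$. Exponents below $1/n$ are not treated here.

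Theorem B rests on a Hausdorff-measure version of the Rogers–Schmidt theorem [R, S], which says that almost every lattice has infinitely many points in a given set of infinite volume. Let $\mathcal H^s_\infty$ denote Hausdorff content, and let $S_i=\{v:2^i\le|v|<2^{i+1}\}$. For $A\subset\mathbb R^n$ put
$$\mathcal C_c(A)=\sum_{i\ge0}2^{ic}\,\mathcal H_\infty^{n-c}(A\cap S_i).$$
Let $\mathcal L(A)$ be the set of $\Lambda\in X_n$ having infinitely many primitive vectors in $A$.

**Theorem C.** *Let $n\ge3$ and $0<c<n$, and let $A\subset\mathbb R^n$ be open. Then $\mathcal H^{D-c}(\mathcal L(A))$ is $0$ if $\mathcal C_c(A)<\infty$, and is $\infty$ otherwise.*

**Methods.** Like [AM, KeM, Y], the proof of Theorem A estimates second moments of theta series. We use Langlands' inner product formula only in its range of absolute convergence, with a different real parameter for each Bruhat cell. No information about poles of Eisenstein series is needed. The proof of Theorem C combines Rogers' formula with a Frostman-measure construction in the spirit of [PR, He].

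We will use twice the identity
$$\begin{pmatrix}1&-t\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\-1/t&1\end{pmatrix}\begin{pmatrix}t&0\\0&1/t\end{pmatrix}\begin{pmatrix}1/t&-1\\1&0\end{pmatrix},\tag{2}$$
whose outer factors are bounded for $|t|\ge1$.

## 2. A correlation estimate

In §§2–3 we view $X_n$ as the space of row lattices $\mathbb Z^ng$, so that all actions are on the right. For both choices of $\Delta$, the function $\Delta$ is bounded below and satisfies
$$|\Delta(xg)-\Delta(x)|\ll\operatorname{dist}(go,o).\tag{3}$$
The upper bound in (1) holds for $\log\alpha_1$ by Siegel's formula.

**Proposition 1.** *There are constants $L,C\ge1$ and $0<\eta\le1/4$, and functions $\Theta_r\ge0$ on $X$ for $r\ge0$, such that:*

*(i) $k\Delta\ge r-C$ wherever $\Theta_r>0$;*

*(ii) $\int\Theta_r\,d\mu\asymp e^{-r}$ and $\int\Theta_r^2\,d\mu\ll e^{-r}$;*

*(iii) for $0\le r\le r'$ and $t\ge L$,*
$$\int\Theta_r(x)\Theta_{r'}(xu_t)\,d\mu(x)\ll e^{-r-r'}+e^{-(r+r')/2}\,e^{-\eta r}\,t^{-1+\eta/2}.$$

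The decay in $t$ is not summable, but the factor $e^{-\eta r}$ compensates for this.

Theorem A is insensitive to bounded changes in $\Delta$. So we may pass to isogenous groups and commensurable lattices, and move $o$. We prove the proposition after such a change. In §§2.1–2.5 we assume that $G$ has real rank at least two or that $X=X_n$. Real rank one is treated in §2.6.

### 2.1. Standard facts

By Margulis' arithmeticity theorem we may take $G=\mathbf G(\mathbb R)$, where $\mathbf G$ is simply connected, $\mathbb Q$-almost simple and $\mathbb Q$-isotropic.

Let $S$ be a maximal $\mathbb Q$-split torus, $M$ its centralizer, and $P=MN$ a minimal $\mathbb Q$-parabolic subgroup. Let $\mathfrak a_0=\operatorname{Lie}S(\mathbb R)$, with closed positive chamber $\mathfrak a_0^+$. Let $\rho$ be the half-sum of the roots in $N$, counted with multiplicity. Let $W$ be the relative Weyl group, with longest element $w_0$ and representatives in $\mathbf G(\mathbb Q)$.

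Choose a maximal compact subgroup $KK_f$ of $\mathbf G(\mathbb A)$ in good position. By strong approximation we may take $X=\mathbf G(\mathbb Q)\backslash\mathbf G(\mathbb A)/K_f$. Define $H:\mathbf G(\mathbb A)\to\mathfrak a_0$ by $e^{\chi(H(nm\kappa))}=|\chi(m)|_{\mathbb A}$ for all rational characters $\chi$ of $M$, where $\kappa\in KK_f$.

Put $\mathcal Z=N(\mathbb A)M(\mathbb Q)\backslash\mathbf G(\mathbb A)/K_f$. For $f\ge0$ on $\mathcal Z$, set
$$\theta_f(g)=\sum_{\gamma\in P(\mathbb Q)\backslash\mathbf G(\mathbb Q)}f(\gamma g),\qquad J_wf(g)=\int_{(N\cap wNw^{-1})(\mathbb A)\backslash N(\mathbb A)}f(w^{-1}ng)\,dn.$$
Let $f_Y$ be the indicator function of $\{|H-Y|\le1\}$. For real $\lambda\in\mathfrak a_0^*$, let $e_\lambda=e^{(\lambda+\rho)(H)}$. We use the following facts; see [MW, I.1–I.2, II.1] and [B].

**(F1)** In Iwasawa coordinates, Haar measure is $e^{-2\rho(H(m))}dn\,dm\,d\kappa$, and $M(\mathbb Q)\backslash M(\mathbb A)^1$ is compact. Hence $\int_{\mathcal Z}f_Y\asymp e^{-2\rho(Y)}$.

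**(F2)** With compatible measures, unfolding and the Bruhat decomposition give
$$\int_X\theta_f=\int_{\mathcal Z}f,\qquad\int_{N(\mathbb Q)\backslash N(\mathbb A)}\theta_f(ng)\,dn=\sum_{w\in W}J_wf(g),\qquad\int_X\theta_f\theta_{f'}=\sum_{w\in W}\int_{\mathcal Z}f\,J_wf'.$$

**(F3)** We have $J_we_\lambda=c(w,\lambda)e_{w\lambda}$ with $c(w,\lambda)\in(0,\infty]$. Let $w=s_{\delta_l}\cdots s_{\delta_1}$ be a reduced word, and put $v_i=s_{\delta_{i-1}}\cdots s_{\delta_1}$. Then $c(w,\lambda)<\infty$ provided that
$$\langle v_i\lambda-\rho,\delta_i\rangle>0\qquad(1\le i\le l).\tag{4}$$
Indeed, $c(w,\lambda)=\prod_ic(s_{\delta_i},v_i\lambda)$ by Tonelli's theorem, and (4) is Godement's convergence criterion for each rank-one factor. Recall also that $\beta_i=v_i^{-1}\delta_i$ is a positive root with $w\beta_i<0$.

**(F4)** Finitely many Siegel sets cover $X$. Each is parametrized by a compact set and a variable $Y$ in a translate of $\mathfrak a_0^+$. On it the measure has density $\ll e^{-2\rho(Y)}$, and the distance from the base point is at most $|Y|+O(1)$. Also, for each fundamental weight $\varpi$, the function $\varpi\circ H$ is bounded above on $\mathbf G(\mathbb Q)$, because heights of rational vectors are bounded below.

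### 2.2. The functions $\Theta_r$

Let $Y_0$ be a vertex of the simplex $\{Y\in\mathfrak a_0^+:2\rho(Y)=1\}$, chosen as follows.

* For the distance function, take a vertex of largest norm.
* For $\log\alpha_1$, take $P$ upper triangular and $Y_0=\frac1{n(n-1)}\operatorname{diag}(1,\dots,1,1-n)$.

Let $\alpha_0$ be the unique simple root with $\alpha_0(Y_0)>0$. Let $Q\supset P$ be the corresponding maximal $\mathbb Q$-parabolic subgroup. Its Weyl group $W_Q$ is generated by the simple reflections other than $s_{\alpha_0}$.

**Lemma 2.** *There are a non-empty open set $\mathcal V\subset Q(\mathbb R)\backslash G$ and $L\ge1$ such that $\mathcal Vu_t\cap\mathcal V=\emptyset$ for $|t|\ge L$.*

*Proof.* Let $\xi(g)$ be the image under $\operatorname{Ad}(g^{-1})$ of a generator of the top exterior power of $\operatorname{Lie}Q(\mathbb R)$. The line spanned by $\xi(g)$ depends only on $Q(\mathbb R)g$, and $\xi(gu_t)$ is a polynomial in $t$.

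These polynomials are not all constant. Otherwise $Q$ would contain every conjugate of $u_t$, whereas the intersection of the conjugates of $Q$ is a proper normal $\mathbb Q$-subgroup, hence finite.

Choose $g$ for which the degree is maximal, and let $\mathcal V$ be a small neighbourhood of $Q(\mathbb R)g$. On $\mathcal V$ the leading coefficient is bounded below relative to $\|\xi\|$. So for some $L$ we have $\|\xi(g'u_t)\|\ge2\|\xi(g')\|$ whenever $Q(\mathbb R)g'\in\mathcal V$ and $|t|\ge L$. This cannot hold for both $(g',t)$ and $(g'u_t,-t)$. ∎

Define
$$F_r(g)=f_{rY_0}(g)\,1_{\mathcal V}(Q(\mathbb R)g_\infty),\qquad\Theta_r=\theta_{F_r}.$$
The function $F_r$ is well defined on $\mathcal Z$ because $P\subset Q$. By (F1) and (F2), $\int\Theta_r\asymp e^{-r}$.

We now check (i). If $g\in G$ and $\Theta_r(\Gamma g)>0$, then $|H(\gamma g)-rY_0|\le1$ for some $\gamma\in\mathbf G(\mathbb Q)$.

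For $\log\alpha_1$ we may take $\gamma\in SL_n(\mathbb Z)$. The last row of $\gamma g$ then has length $\asymp e^{-r/n}$, which gives (i).

For the distance function, the choice of $Y_0$ gives $|Y|\le|Y_0|\cdot2\rho(Y)$ on $\mathfrak a_0^+$. By (F4), $\mu\{\Delta\ge r\}\ll_\varepsilon e^{-(1-\varepsilon)r/|Y_0|}$. Comparing with (1) gives $k|Y_0|\ge1$.

The Iwasawa projection is $1$-Lipschitz, so $|H(\gamma g)-H(\gamma)|\le\operatorname{dist}(go,o)$. Since $\langle\cdot,Y_0\rangle$ is a positive multiple of a fundamental weight, $\langle H(\gamma),Y_0\rangle$ is bounded above. Therefore
$$\operatorname{dist}(go,o)\ge r|Y_0|-O(1)\ge r/k-O(1).$$
This holds for every representative $g$, which proves (i).

By (F2), the correlation in (iii) equals $\sum_wI_w$, where
$$I_w=\int_{\mathcal Z}F_r\cdot J_w\bigl(F_{r'}(\,\cdot\,u_t)\bigr).$$
If $w\in W_Q$, then $w^{-1}n\in Q(\mathbb A)$. So the integrand vanishes unless both $Q(\mathbb R)g_\infty$ and $Q(\mathbb R)g_\infty u_t$ lie in $\mathcal V$. Lemma 2 gives
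$$I_w=0\qquad(w\in W_Q,\ t\ge L).\tag{5}$$

### 2.3. The open cell

**Lemma 3.** *Uniformly in $Y\in\mathfrak a_0$ and $g$, we have $J_{w_0}f_Y(g)\ll e^{-2\rho(Y)}$. Consequently $I_{w_0}\ll e^{-r-r'}$ for all $t$.*

*Proof.* Suppose $g$ and $g'$ lie in a fixed compact set with non-empty interior. Then $|H(\gamma g)-H(\gamma g')|$ is bounded independently of $\gamma$. So $\theta_{f_Y}(g)\le\theta_{f_Y^+}(g')$, where $f_Y^+$ is defined like $f_Y$ with a larger fixed radius. Integrating over $g'$ gives $\theta_{f_Y}(g)\ll e^{-2\rho(Y)}$ on compact sets. Since $N(\mathbb Q)\backslash N(\mathbb A)$ is compact, (F2) yields $J_{w_0}f_Y(1)\ll e^{-2\rho(Y)}$ for every $Y$.

For general $g=nm\kappa$, conjugating the integration variable by $m$ gives
$$J_{w_0}f_Y(g)=e^{2\rho(H(g))}\,J_{w_0}f_{Y-w_0H(g)}(1).\tag{6}$$
Since $w_0\rho=-\rho$, the right side is $\ll e^{-2\rho(Y)}$. The bound for $I_{w_0}$ follows because $J_{w_0}$ commutes with right translations. ∎

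### 2.4. The other cells

For $g\in G$ put $\phi_\lambda(g)=\int_Ke_\lambda(\kappa g)\,d\kappa$.

**Lemma 4.** *Let $w\ne w_0$ and $\varepsilon>0$. There is $\lambda\in\mathfrak a_0^*$ satisfying (4), with $\lambda(Y_0)\ge0$ and $\phi_\lambda(u_t)\ll t^{-1+\varepsilon}$ for $t\ge1$.*

*Proof.* Choose a maximal $\mathbb R$-split torus containing $S$, whose Lie algebra $\mathfrak a$ is orthogonal to $\operatorname{Lie}K$. Choose a maximal torus containing it. Order the absolute, real and rational root systems compatibly.

Regard $\mathfrak a_0^*$, the span of the rational characters of $M$, as a subspace of the absolute weight space. Restriction to $S$ is then orthogonal projection onto this subspace. The absolute half-sums of positive roots for $\mathbf G$ and $M$ satisfy $\tilde\rho=\rho+\tilde\rho_M$.

Since $w\neq w_0$, there is a simple $\mathbb Q$-root $\alpha$ with $w\alpha>0$. Let $\Sigma$ be the set of absolute simple roots restricting to $\alpha$. It is an orbit of the Galois $*$-action [BT, §6]. It meets every component of the Dynkin diagram, since $\mathbf G$ is $\mathbb Q$-almost simple.

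Let $\chi$ be the sum of the absolute fundamental weights indexed by $\Sigma$. It is a rational character of $M$. Put
$$\lambda_0=\rho-\chi,\qquad\tilde\lambda=\tilde\rho-\chi=\lambda_0+\tilde\rho_M.$$
The weight $\tilde\lambda$ pairs to $0$ with the simple coroots from $\Sigma$, and to $1$ with all other simple coroots. In particular it is dominant, and $\lambda_0(Y_0)=\tilde\lambda(Y_0)\ge0$.

*Convergence.* Lift $v_i$ to an element $\tilde v$ of the absolute Weyl group that preserves the positive roots of $M$. Then $\tilde v\tilde\lambda-\tilde\rho=v_i\lambda_0-\rho$.

Let $\tilde\delta$ be an absolute simple root restricting to $\delta_i$. The root $\tilde\beta=\tilde v^{-1}\tilde\delta$ restricts to $\beta_i$, so it is positive. Since $w\beta_i<0$ and $w\alpha>0$, the root $\beta_i$ is not a multiple of $\alpha$. Hence the support of $\tilde\beta$, which is also the support of $\tilde\beta^\vee$, is not contained in $\Sigma$. Therefore
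$$\langle v_i\lambda_0-\rho,\tilde\delta^\vee\rangle=\langle\tilde\lambda,\tilde\beta^\vee\rangle-1\ge0.$$
Thus $\langle v_i\lambda_0-\rho,\delta_i\rangle\ge0$. Also $\langle v_i\rho,\delta_i\rangle=\langle\rho,\beta_i\rangle>0$. So $\lambda=\lambda_0+\varepsilon'\rho$ satisfies (4) for every $\varepsilon'>0$.

*Decay.* Let $\varphi_\nu$ be the spherical functions of $G$. They are invariant under the real Weyl group acting on $\nu$. For real dominant $\nu$ and $Y\in\mathfrak a^+$ they satisfy
$$\varphi_\nu(\exp Y)\ll(1+|Y|)^{O(1)}e^{(\nu-\tilde\rho)(Y)}$$
[Kn, Proposition 7.15]. Restricting all weights to $\mathfrak a$, we have
$$\phi_{\lambda_0}=\varphi_{\lambda_0-\tilde\rho_M}=\varphi_{\lambda_0+\tilde\rho_M}=\varphi_{\tilde\lambda}.$$
The middle equality uses the longest element of the real Weyl group of $M$.

By the Jacobson–Morozov theorem and (2), the Cartan projection of $u_t$ is $(\log t)h+O(1)$. Here $0\ne h\in\mathfrak a^+$ is conjugate to the neutral element of an $\mathfrak{sl}_2$-triple containing $U$.

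The number $\chi(h)$ is an integer, because it is an eigenvalue of $h$ in a finite-dimensional representation. It is positive, because $\chi$ is a strictly positive combination of all the absolute simple roots. So $\chi(h)\ge1$, and
$$\phi_{\lambda_0}(u_t)\ll t^{-1}(1+\log t)^{O(1)}.$$
Finally $|H(\kappa u_t)|\ll1+\log t$, so $\phi_\lambda(u_t)\ll t^{O(\varepsilon')}\phi_{\lambda_0}(u_t)$. Take $\varepsilon'$ small. ∎

### 2.5. Completion of the proof

Let $\lambda$ satisfy (4) for $w$. In $I_w$, bound $F_r$ by $f_{rY_0}$, and bound $F_{r'}$ by a constant times $e^{-r'(\lambda+\rho)(Y_0)}e_\lambda$. The function $f_{rY_0}$ is right $K$-invariant. So we may average over $K$ and use
$$\int_Ke_\lambda(g\kappa u_t)\,d\kappa=e_\lambda(g)\phi_\lambda(u_t).$$
By (F3), (F1) and $\rho(Y_0)=1/2$,
$$I_w\ll_\lambda\phi_\lambda(u_t)\,e^{-(r+r')/2}\,e^{-(r'-r)\lambda(Y_0)}\,e^{-r(\lambda-w\lambda)(Y_0)}.\tag{7}$$

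Telescoping gives $\lambda-w\lambda=\sum_i\langle v_i\lambda,\delta_i^\vee\rangle\delta_i$. By (4), the $i$-th coefficient exceeds $\langle\rho,\delta_i^\vee\rangle>0$. So $(\lambda-w\lambda)(Y_0)\ge0$. If $w\notin W_Q$, then some $\delta_i$ equals $\alpha_0$, and
$$(\lambda-w\lambda)(Y_0)\ge\eta:=\min\{\tfrac14,\ \langle\rho,\alpha_0^\vee\rangle\alpha_0(Y_0)\}>0.$$

A large multiple of $\rho$ satisfies (4) for every $w$. Using it in (7) with $t=0$ and $r=r'$ proves the second bound in (ii).

For (iii), use (5) when $w\in W_Q$ and Lemma 3 when $w=w_0$. For every other $w$, use (7) with the parameter given by Lemma 4 for $\varepsilon=\eta/2$.

### 2.6. Real rank one

Take $G$ adjoint. Let $P=Q$ be the stabilizer of a cusp, $N$ its unipotent radical, and $H$ the real Iwasawa projection. By [GR], $\Gamma_N=\Gamma\cap N$ is cocompact in $N$ and has finite index in $\Gamma\cap P$. Moreover (F4) holds with $\Gamma$ in place of $\mathbf G(\mathbb Q)$.

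Put $\mathcal Z=N\backslash G$ and $\theta_f(g)=\sum_{\gamma\in\Gamma_N\backslash\Gamma}f(\gamma g)$. For $w\in W=\{1,w_0\}$, define $J_wf(g)$ as the contribution of $\Gamma\cap PwP$ to $\int_{\Gamma_N\backslash N}\theta_f(ng)\,dn$. Then (F1) and (F2) hold, and §2.2 applies unchanged.

The function $J_{w_0}f(g)$ is a sum, over double cosets of $\Gamma_N$, of integrals $\int_Nf(\gamma ng)\,dn$ with $\gamma\in Pw_0N$. Identity (6) holds term by term, so Lemma 3 holds. Finally, $J_1f_Y$ is a constant multiple of $f_Y$. There are no other cells, so (ii) and (iii) follow. This proves Proposition 1. ∎

## 3. Proof of Theorem A

**Part (a).** The convergence case follows from (1), (3) and the Borel–Cantelli lemma at integer times.

Suppose the integral diverges. Put
$$r_j=\max\{k\,r(2Lj)+C,\ \log j\},\qquad p_j=e^{-r_j}\le1/j.$$
If a non-increasing sequence $q_j$ has divergent sum, then so does $\min(q_j,1/j)$, by Cauchy condensation. Hence $\sigma_J=\sum_{j\le J}p_j\to\infty$.

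Let $N_J(x)=\sum_{j\le J}\Theta_{r_j}(xu_{Lj})$. By Proposition 1, $\int N_J\asymp\sigma_J$ and
$$\int N_J^2\ll\sigma_J+\sigma_J^2+\sum_{i<j}i^{-1/2-\eta}j^{-1/2}(j-i)^{-1+\eta/2}.$$
The last sum is $\ll\sum_jj^{-1-\eta/2}<\infty$. By the Paley–Zygmund inequality, $N_J\to\infty$ on a set of positive measure. Each summand is finite almost everywhere. So on a set of positive measure, $\Delta(xu_t)\ge r(2t)$ for arbitrarily large $t$.

That set is contained in
$$\{x:\text{ for every integer }s\ge0,\ \Delta(xu_t)\ge r(t+s)\text{ for arbitrarily large }t\}.$$
This larger set is invariant under the flow, because $r$ is monotone. By Moore's ergodicity theorem it is conull.

**Part (b), first estimate.** The upper bound follows from (1), (3) and a union bound.

For the lower bound, put $p=e^{-kr-C}$ and $J=\min(\lceil T/L\rceil,\lceil1/p\rceil)$. Let $F(x)=\sum_{0\le j<J}\Theta_{kr+C}(xu_{Lj})$. Then $\int F\asymp Jp$, and
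$$\int F^2\ll Jp+(Jp)^2+Jp\cdot p^\eta J^{\eta/2}\ll Jp.$$
By Cauchy–Schwarz,
$$\mu\{\Delta_T\ge r\}\ge\mu\{F>0\}\gg Jp\asymp\min(1,Te^{-kr}).$$

**Part (b), second estimate.** We may now take $G$ adjoint. Let $SL_2(\mathbb R)$ act on $X$ through a homomorphism sending $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ to $u_t$.

By [KM, Theorem 1.12 and Corollary 3.5], smooth matrix coefficients of $L^2_0(X)$ decay at a fixed exponential rate in $\operatorname{dist}(go,o)$. Hence some tensor power of the representation of $SL_2(\mathbb R)$ on $L_0^2(X)$ is tempered. So this representation has no almost invariant vectors.

Fix a probability measure on $SL_2(\mathbb R)$ with continuous density, supported on matrices with entries in $[0,2]$. By the preceding paragraph, its averaging operator $\mathcal A$ has norm $\vartheta<1$ on $L_0^2(X)$.

Let $g\in SL_2(\mathbb R)$ have entries in $[0,B]$, where $B\ge2$. Then $g_{22}\ge1/B$. For $0\le s\le1$ we have $gu_s=u_{s'}g'$, where
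$$z=g_{21}s+g_{22},\qquad s'=\frac{g_{11}s+g_{12}}z\in[0,2B^2],\qquad g'=\begin{pmatrix}1/z&0\\g_{21}&z\end{pmatrix}.$$
Put $a=\operatorname{diag}(T^{1/2},T^{-1/2})$. Then $aga^{-1}u_{Ts}=u_{Ts'}\,ag'a^{-1}$, and $\|ag'a^{-1}\|\ll B$ because $T\ge1$. By (3),
$$\Delta_T(xaga^{-1})\le\Delta_{2B^2T}(x)+O(\log B).\tag{8}$$

The set $E=\{\Delta_T\ge k^{-1}\log T\}$ has measure $\gg1$, by the first estimate. For $l\ge1$, the operator $\mathcal A^l$ averages over matrices with entries in $[0,4^l]$. By (8), there is a constant $C_1$ such that $\mathcal A^l1_{Ea}$ vanishes at $xa$ whenever
$$\Delta_{2\cdot16^lT}(x)<k^{-1}\log T-C_1l.$$
By Chebyshev's inequality, these $x$ form a set of measure at most $\vartheta^{2l}/\mu(E)$.

Renaming $2\cdot16^lT$ as $T$, we obtain
$$\mu\{\Delta_T<k^{-1}\log T-C_2l\}\ll\vartheta^{2l}\qquad(T\ge2\cdot16^l).$$
For $1\le T<2\cdot 16^l$ this set is empty if $C_2$ is large, since $\Delta$ is bounded below. This proves (b).

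**Part (c).** Apply both estimates of (b) at $T=2^j$, with deviation $C_3\log j$ for a large constant $C_3$. Then use Borel–Cantelli and the monotonicity of $\Delta_T$ in $T$. ∎

## 4. Proof of Theorem C

From now on $G=SL_n(\mathbb R)$ acts on the left of $X_n$, and $s=D-c$. Use a right-invariant Riemannian metric on $G$, and let $O_\delta$ be the open $\delta$-ball about the identity. Balls in $X_n$ are the sets $O_\delta\Lambda$. Normalize Haar measure on $G$ to agree locally with $\mu$, so that $|O_\delta|\asymp\delta^D$ for $\delta\le1$.

### 4.1. Convergence

Fix a compact set $\Omega\subset G$. Let $F\subset S_i$ have diameter at most $\varrho$, where $0<\varrho\le2^{i+2}$.

For $q\in\mathbb Z^n$, the set $\{g\in\Omega:gq\in F\}$ is empty unless $|q|\asymp2^i$. The maps $g\mapsto gq/|q|$ are submersions, uniformly in $q$. So this set is covered by $O(\delta^{n-D})$ balls of radius $\delta=\varrho2^{-i}$, and its $s$-dimensional content is $\ll\delta^{n-c}$.

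Summing over the $O(2^{in})$ relevant $q$, and over a cover of $A\cap S_i$ by such sets $F$, gives
$$\mathcal H_\infty^s\{g\in\Omega:g\mathbb Z^n\cap A\cap S_i\ne\emptyset\}\ll2^{ic}\mathcal H_\infty^{n-c}(A\cap S_i).$$
If $\mathcal C_c(A)<\infty$, the limsup of these sets has zero content, and hence zero $\mathcal H^s$-measure. Exhausting $G$ by compact sets gives $\mathcal H^s(\mathcal L(A))=0$.

### 4.2. Divergence

Assume $\mathcal C_c(A)=\infty$. Write $\widehat f(\Lambda)$ for the sum of $f$ over the primitive vectors of $\Lambda$. For $n\ge3$ and $f,f'\ge0$, the formulas of Siegel and Rogers [R, S] state that
$$\int\widehat f\,d\mu=\frac{\int f}{\zeta(n)},\qquad\int\sum_{\substack{v,w\in\Lambda\text{ primitive}\\w\ne\pm v}}f(v)f'(w)\,d\mu(\Lambda)=\frac{\int f\int f'}{\zeta(n)^2}.\tag{9}$$
Put $f_\delta(v)=|O_\delta|^{-1}\int_{O_\delta}f(gv)\,dg$, so that $\int f_\delta=\int f$. Fix a small $\delta_*>0$.

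**Lemma 5.** *For all $R,\tau>0$ there is a continuous $f\ge0$, compactly supported in $A\cap\{|v|>R\}$, with $\int f=\zeta(n)$ and $f_\delta\le\tau\delta^{-c}$ for all $0<\delta\le\delta_*$.*

*Proof.* Frostman's lemma [Ma, Theorem 8.8] gives a measure $\nu_i$, compactly supported in $A\cap S_i$, of mass $\gg\mathcal H_\infty^{n-c}(A\cap S_i)$, with $\nu_i(B(v,\varrho))\le\varrho^{n-c}$ for all balls.

Convolution with a narrow bump function preserves the mass and this bound. Since $A$ is open, we may assume that $\nu_i$ has a continuous density, compactly supported in $A\cap\{2^{i-1}<|v|<2^{i+2}\}$.

Let $\nu=\sum_{I\le i\le I'}2^{ic}\nu_i$, where $2^{I-1}>R$. Its mass $V$ tends to infinity with $I'$. Summing a geometric series gives $\nu(B(v,\varrho))\ll|v|^c\varrho^{n-c}$ for $\varrho\le|v|/2$.

Let $f$ be the density of $\zeta(n)\nu/V$. For $g$ uniform in $O_\delta$ and $v\neq0$, the vector $gv$ lies in $B(v,O(\delta|v|))$ and has density $\ll(\delta|v|)^{-n}$. Thus $f_\delta\ll V^{-1}\delta^{-c}$. Take $I'$ large. ∎

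Let $E_R$ be the set of lattices with a primitive vector in $A\cap\{|v|>R\}$.

**Lemma 6.** *Let $0\le\varphi\in C_c(X_n)$ and $R,\varepsilon>0$. There is $0\le\varphi'\in C_c(X_n)$, supported in $\{\varphi>0\}\cap E_R$, such that*
$$\int\varphi'\,d\mu\ge\int\varphi\,d\mu-\varepsilon,\qquad\int_B\varphi'\,d\mu\le\int_B\varphi\,d\mu+\varepsilon\delta^s$$
*for every ball $B$ of radius $\delta\le1$.*

*Proof.* We choose small parameters $\varepsilon_1$, $\delta_0\le\delta_*$ and $\tau\le\varepsilon_1/4$, in this order. Let $f$ be given by Lemma 5.

*Step 1: $\widehat f\mu\to\mu$ weakly as $\tau\to0$.* For fixed $\delta$, (9) gives
$$\|\widehat{f_\delta}-1\|_2^2\le2\|f_\delta\|_\infty\le2\tau\delta^{-c}\to0.$$
The function $\widehat{f_\delta}$ is the $O_\delta$-average of $\widehat f$, and $\int\widehat f\,d\mu=1$. So for $h\in C_c(X_n)$, the integrals $\int h\widehat f\,d\mu$ and $\int h\widehat{f_\delta}\,d\mu$ differ by at most the modulus of continuity of $h$ at scale $\delta$. Let $\tau\to0$ and then $\delta\to0$.

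*Step 2: removing points of high density.* For dyadic $\delta\le\delta_0$ let $Z_\delta=\{\widehat{f_\delta}\ge\varepsilon_1\delta^{-c}\}$, and let $Z$ be the union of these sets.

Any pair $\pm v$ contributes at most $\varepsilon_1\delta^{-c}/2$ to $\widehat{f_\delta}$. So for $\Lambda\in Z_\delta$ and each primitive $v\in\Lambda$, the sum of $f_\delta(w)$ over primitive $w\ne\pm v$ is at least $\varepsilon_1\delta^{-c}/2$. By (9),
$$\int_{Z_\delta}\widehat f\,d\mu\le\frac{2\delta^c}{\varepsilon_1},\qquad\text{and hence}\qquad\int_Z\widehat f\,d\mu\ll\frac{\delta_0^c}{\varepsilon_1}.\tag{10}$$
Put $\varphi''=\varphi\widehat f\,1_{X_n\setminus Z}$.

*Step 3: small balls.* Let $B$ have radius $\delta<\delta_0/4$. If $B\subset Z$, then $\varphi''$ vanishes on $B$. Otherwise $B\subset O_{\delta'}\Lambda$ for some $\Lambda\notin Z$ and some dyadic $\delta'\in[2\delta,4\delta)$. Therefore
$$\int_B\varphi''\,d\mu\le\|\varphi\|_\infty|O_{\delta'}|\,\widehat{f_{\delta'}}(\Lambda)\ll\|\varphi\|_\infty\varepsilon_1\delta^s.$$
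Choose $\varepsilon_1$ so that this is at most $\varepsilon\delta^s$. Then use (10) to choose $\delta_0$ so that $\int_Z\varphi\widehat f\,d\mu\le\varepsilon/3$.

*Step 4: large balls.* By Step 1, $\int_B\varphi\widehat f\,d\mu\to\int_B\varphi\,d\mu$ as $\tau\to0$. The convergence is uniform over balls of radius in $[\delta_0/4,1]$. This is because the relevant centres and radii range over a compact set, and metric spheres are null. So for small $\tau$, the function $\varphi''$ satisfies the required bound on all balls, and $\int\varphi''\ge\int\varphi-2\varepsilon/3$.

Finally, the continuous functions $\widehat{f_\delta}$ are bounded on $\operatorname{supp}\varphi$, uniformly in $\delta$. So only finitely many of the closed sets $Z_\delta$ meet $\operatorname{supp}\varphi$. Hence $\{\varphi\widehat f>0\}\setminus Z$ is open, and it lies in $\{\varphi>0\}\cap E_R$. Multiply $\varphi''$ by a continuous cutoff with values in $[0,1]$, compactly supported in this open set, losing at most $\varepsilon/3$ of the mass. This gives $\varphi'$. ∎

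Fix $0\le\varphi_0\in C_c(X_n)$ with integral $1$, and let $0<\varepsilon<1/2$. Obtain $\varphi_i$ from $\varphi_{i-1}$ by Lemma 6, with parameters $R=i$ and $2^{-i}\varepsilon$.

The supports are nested and compact, and the masses are bounded. So a subsequence of $\varphi_i\mu$ converges weakly to a measure $\sigma$. It has mass at least $1/2$ and is supported in $\bigcap_iE_i=\mathcal L(A)$. For open balls $B$ of sufficiently small radius $\delta$,
$$\sigma(B)\le O(\|\varphi_0\|_\infty\delta^D)+\varepsilon\delta^s\le2\varepsilon\delta^s.$$
The mass distribution principle gives $\mathcal H^s(\mathcal L(A))\gg1/\varepsilon$. Letting $\varepsilon\to0$ proves Theorem C. ∎

## 5. Proof of Theorem B

### 5.1. The function $\Phi$

The function $b$ is affine between consecutive integers. It satisfies
$$b(0)=nd,\qquad b(1)=nd-(n-m),\qquad b(j)=1\quad(j\ge2d).$$
Also $b(j)\ge\max\{1,\ nd-j(n-m)\}$ for all $j\ge0$. It follows that $\Phi$ is a continuous increasing bijection from $[0,n-m]$ onto $[1,nd]$, and that
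$$b(j)+jc\ge\Phi(c)\qquad\text{for all real }j\ge0\text{ and }0\le c\le n-m.\tag{11}$$

### 5.2. The region swept out by a ball

Extend $u_t$ to a representation of $SL_2(\mathbb R)$ on $\mathbb R^n$. Let $\bar u_\theta=\exp(\theta\bar U)$ be the image of the lower unipotent group. Choose a basis of weight vectors $e_i$, of weights $\ell_i$, such that $\bar Ue_i\in\{e_{i+1},0\}$, $\ell_1=d$ and $\bar Ue_1=e_2$. The operator $\bar U$ lowers weights by $2$.

For $T\ge1$ put
$$\Pi_T=\{x:|x_i|\le T^{\ell_i}\text{ for all }i\},\qquad\Omega_T=\bigcup_{-1/T\le\theta\le-1/(2T)}\bar u_\theta\Pi_T.$$
Let $\Omega_T'=\{y\in\Omega_T:y_1\ge T^d/2\}$. We have $|y|\ll T^d$ on $\Omega_T$, and $|y|\asymp T^d$ on $\Omega'_T$. By (2), there is a constant $C$ such that
$$C^{-1}\Omega_T\subset\bigcup_{T\le t\le2T}u_{-t}B(0,1)\subset C\,\Omega_T.\tag{12}$$

**Lemma 7.** *For $0<c\le n-m$ and $T\ge1$,*
$$\mathcal H_\infty^{n-c}(\Omega_T)\asymp\mathcal H_\infty^{n-c}(\Omega_T')\asymp T^{\Phi(c)-dc}.$$

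*Proof. Upper bound.* Let $j\in\{1,\dots,2d\}$ and $\varrho=T^{d-j}$. The box $\Pi_T$ is covered by $O\bigl(\prod_i\max(1,T^{\ell_i}/\varrho)\bigr)$ balls of radius $\varrho$.

If $j=1$, the same bound holds for $\Omega_T$, because $\Omega_T$ lies within distance $O(T^{d-1})$ of $\Pi_T$.

If $j\ge2$, note that $\bar u_\theta\Pi_T\subset C'\Pi_T$ for $|\theta|\le T^{-2}$. So $\Omega_T$ is covered by $O(T)$ sets $\bar u_\theta(C'\Pi_T)$ with $|\theta|\le1$.

In both cases $O(T^{b(j)}\varrho^{-n})$ balls of radius $\varrho$ cover $\Omega_T$. Its content is therefore $\ll T^{b(j)+jc-dc}$. Now minimize over $j$.

*Lower bound.* Choose $\theta$ uniformly in $[-1/T,-1/(2T)]$. Independently, choose $x$ uniformly in $\Pi_T\cap\{x_1\ge T^d/2\}$. Let $\sigma$ be the law of $y=\bar u_\theta x$. It is supported on $\Omega'_T$, and
$$y_1=x_1\ge T^d/2,\qquad y_2/y_1=\theta+O(T^{-2}).$$

Let $B$ be a ball of radius $\varrho=T^{d-j}$ with real $j\ge0$. We may assume $T\ge2$, since the lemma is clear for bounded $T$. The displayed relations show that $y\in B$ confines $\theta$ to an interval of length $O(T^{-2}+T^{-j})$. For each fixed $\theta$, the conditional probability that $y\in B$ is $\ll\prod_i\min(1,\varrho T^{-\ell_i})$. Using (11),
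$$\sigma(B)\ll\min(1,T^{-1}+T^{1-j})\prod_i\min(1,\varrho T^{-\ell_i})\ll\varrho^nT^{-b(j)}\le\varrho^{n-c}T^{dc-\Phi(c)}.$$
For $\varrho>T^d$ the final bound is trivial, since $\Phi(c)\le nd$. The mass distribution principle completes the proof. ∎

### 5.3. The zero–infinity law

Let $A=\bigcup_{t\ge1}u_{-t}B(0,\psi(t))$. This set is open.

A bounded range of $t$ contributes a bounded part of $A$, so $\mathcal L(A)\subset\mathcal W(\psi)$. If $\psi\to0$, equality holds. Indeed, for fixed $v\ne0$ the polynomial curve $u_tv$ stays away from $0$, so one vector cannot account for arbitrarily large times.

Below, $T$ runs through $1,2,4,\dots$. By (12),
$$\bigcup_TC^{-1}\psi(2T)\,\Omega_T'\subset A\subset\bigcup_TC\psi(T)\,\Omega_T.$$
The integral in Theorem B converges if and only if $\sum_T\psi(T)^nT^{\Phi(c)}$ does.

*Convergence.* In this case $\psi\to0$. By Lemma 7, and a geometric sum over the shells $S_i$,
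$$\mathcal C_c(A)\ll\sum_T(\psi(T)T^d)^c\,\psi(T)^{n-c}\,T^{\Phi(c)-dc}=\sum_T\psi(T)^nT^{\Phi(c)}<\infty.$$
Theorem C gives $\mathcal H^{D-c}(\mathcal W(\psi))=0$.

*Divergence.* Put
$$R_T=\psi(2T)T^d,\qquad z_T=\psi(2T)^nT^{\Phi(c)}=R_T^n\,T^{\Phi(c)-nd}.$$
Then $\sum_Tz_T=\infty$. Suppose $R_T$ exceeds a suitable constant $R_*$. The set $C^{-1}\psi(2T)\Omega_T'$ then lies in boundedly many shells. By Lemma 7, there is an index $i=i(T)\ge0$ with $2^i\asymp R_T$ and
$$2^{ic}\mathcal H_\infty^{n-c}(A\cap S_i)\gg z_T.\tag{13}$$

Since $c<n-m$, we have $\Phi(c)<nd$. So the terms $z_T$ with $R_T\le R_*$ have finite sum. For fixed $i$, the terms with $i(T)=i$ are comparable to $2^{in}T^{\Phi(c)-nd}$, which decreases geometrically along dyadic $T$. Their sum is therefore bounded by a constant times the first of them.

Summing (13) over $i$ gives $\mathcal C_c(A)=\infty$. Theorem C gives $\mathcal H^{D-c}(\mathcal W(\psi))=\infty$.

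### 5.4. The dimension formula

Since $\alpha_1(u_t\Lambda)\le\|u_{-t}\|\,\alpha_1(\Lambda)$ and $\|u_{-t}\|\ll t^d$, we have $\omega\le d$.

For $1/n\le\beta\le d$, let
$$c=\Phi^{-1}(n\beta)=\max_{j\in\{1,\dots,2d\}}\frac{n\beta-b(j)}j.$$
The case $\beta=1/n$ follows from Theorem A, so assume $\beta>1/n$.

For $0<c'<c$, choose $\beta'<\beta$ with $n\beta'>\Phi(c')$. Then $\{\omega\ge\beta\}\subset\mathcal W(t^{-\beta'})$, and the latter set is $\mathcal H^{D-c'}$-null. Thus $\dim_H\{\omega\ge\beta\}\le D-c$.

If $\beta<d$, then $\mathcal W(t^{-\beta})$ has infinite $\mathcal H^{D-c}$-measure, while each $\mathcal W(t^{-\beta-1/l})$, $l\in\mathbb N$, is null for this measure. Removing these null sets leaves a subset of $\{\omega=\beta\}$. Hence $\mathcal H^{D-c}\{\omega=\beta\}=\infty$.

If $\beta=d$, then $c=n-m$. Take $\psi(t)=t^{-d}\log(et)$. Estimate (13) remains valid, and now $z_T=R_T^n\to\infty$. So $\mathcal C_c(A)=\infty$, and Theorem C gives $\mathcal H^{D-c}(\mathcal W(\psi))=\infty$. Since $\mathcal W(\psi)\subset\{\omega=d\}$, the proof is complete. ∎
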